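\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rcr}{\rho^{\mathrm{cr}}}
\newcommand{\rmax}{\rho^{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Throughput-optimal priorities for traffic flow\\ on networks with spillback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a road network with finite storage can be run at full capacity by
adjusting only the priorities at its junctions, with no knowledge of the demand.
Traffic follows the Lighthill--Whitham--Richards model with fixed turning
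coefficients. The network may contain circuits, the roads may be arbitrarily
short, and the initial densities need only be bounded away from the jam density.
We first give each road a priority equal to the number of cars that have left it,
plus a small offset. This rule uses no communication, serves every demand whose
long-run average is strictly feasible, and restores free flow under constant
demand. We then give a second rule, based on messages between neighboring links,
which keeps the queues bounded under every time-varying demand with load below
one and bounded bursts. An explicit example shows that equal priorities do not
have these properties.

\noindent\textbf{AMS subject classifications}: 90B20, 35L65, 93D15
\end{abstract}

\section{Introduction}

Conservation laws on networks are a standard description of vehicular traffic.
Each road carries the Lighthill--Whitham--Richards (LWR) equation \cite{LW,Ri},
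and a Riemann solver decides how many cars cross each junction
\cite{CGP,GP09}. Since roads have finite storage, queues spill back through the
junctions. When the turning coefficients are fixed, junctions are
first-in-first-out (FIFO): one full outgoing road also stops the cars bound
elsewhere. On a network with circuits this can end in gridlock, even if the
demand is below capacity \cite{Dag96}.

A basic problem of traffic control is whether junctions that exchange
information only with their neighbors, and do not know the demand, can serve
every demand that the capacities allow. Such a control is called
\emph{throughput optimal}. If every road can store an unlimited queue, the answer
is positive, by max-pressure control \cite{TE,Var} or by proportional allocation
\cite{NC}. Both rely on long queues inside the network to signal where service is
needed. For finite storage, see the survey \cite{Lev} for a discussion of the
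gap in the theory, and \cite{Gre,LJ} for variants of max-pressure designed for
this setting. In packet networks, capacity can be approached by making the
buffers large \cite{LMS}. For compartmental models with finite storage, global
stability is known if the controller may reroute cars \cite{CLS}, if the
junctions are not FIFO \cite{LCS}, or if the network is a polytree \cite{CA}.
Acyclic networks can also be stabilized around a known equilibrium by metering
their inflows \cite{KKP}. To our knowledge, no earlier result gives the whole
capacity region with finite storage, FIFO junctions, circuits and unknown demand.

Here we solve this problem for the LWR model. We use the Riemann solver with soft
priorities of Delle Monache, Goatin and Piccoli \cite{DGP}, and we act only on
its priority vector. In particular there is no metering: a car waits only if a
constraint that concerns its own road is saturated. Theorem~\ref{th:counter}
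treats demands with a long-run average, by a rule that needs one car counter per
road and a clock. Theorem~\ref{th:relay} treats arbitrary time-varying demands,
by a rule that passes two numbers between neighboring links. Neither rule has a
parameter that depends on the demand or on its distance from capacity.

The idea that we take from \cite{DGP} is to follow the largest feasible multiple
$\bar h$ of the priority vector along the waves that reach a junction. There,
$\bar h$ serves to bound the total variation of the flux. Here it serves as a
guarantee of service. We show that if the priority of each road exceeds the
priority fed into it from upstream by a large margin, then every backward wave
that carries a significant loss of supply improves this guarantee. Congestion
then cannot sustain itself around a circuit, and $\bar h$ approaches the value
it would have on an empty network (Proposition~\ref{prop:level}).

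Several other ideas have precedents. Daganzo \cite{Dag96} showed that priority
for the circulating traffic prevents gridlock on a ring. Han, Piccoli and Friesz
\cite{HPF} excluded gridlock in finite time by a lower bound on the supplies that
decays with time; the first step in the proof of Proposition~\ref{prop:level} is
their argument. Service in proportion to measured flows goes back to Webster
\cite{Web}, and service in proportion to backlogs is known as queue-proportional
scheduling \cite{SNC}.

Our model is a fluid one: turning coefficients are constant, and signals are
represented by their time averages. We do not prove that solutions are unique.
We prove that they exist, and the theorems hold for all of them.

Section~\ref{sec:basics} describes the network and its capacity region.
Section~\ref{sec:def} defines the junction rule and the first feedback, whose
stability is proved in Section~\ref{sec:stab}. Section~\ref{sec:relay} treats the
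second feedback, and Section~\ref{sec:ex} gives the example with equal
priorities. The existence of solutions is proved in the Appendix.

\section{Basics}\label{sec:basics}

We consider a finite connected network with three kinds of links. An
\emph{entry} ends at a junction, an \emph{exit} starts at a junction, and a
\emph{road} does both. Each link $l$ has a capacity $c_l>0$. On a road $j$ the
density is an entropy solution of
\begin{equation}\label{eq:LWR}
\partial_t\rho_j+\partial_xf_j(\rho_j)=0,\qquad t>0,\quad 0<x<L_j,
\end{equation}
with measurable initial datum $\rho_{j,0}\ge0$. We assume:
\begin{itemize}
\item[\textbf{(H)}] $f_j:[0,\rmax_j]\to\R$ is concave and Lipschitz, vanishes at
both endpoints, and attains its maximum $c_j$ at a single point $\rcr_j$.
Moreover $\esssup\rho_{j,0}<\rmax_j$.
\end{itemize}
Some condition like the last one is necessary, since no control can move a
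circuit of roads that are all at jam density.

If link $i$ ends where link $j$ starts, a fraction $a_{ji}\ge0$ of the cars
leaving $i$ turns into $j$, with $\sum_ja_{ji}=1$. For all other pairs
$a_{ji}=0$. We assume that every link lies on a path from an entry to an exit
along which these coefficients are positive. The square matrix $A=(a_{ji})$ then
has spectral radius less than one, and we set
\[
G=(I-A)^{-1}=\sum_{k\ge0}A^k .
\]
Vectors are indexed by links. Those defined only on entries are extended by zero.

At each junction $J$, the incoming fluxes $\gamma$ must satisfy
$m\cdot\gamma\le1$ for all $m$ in a finite set $\mathcal M_J$ of nonnegative
vectors supported on the incoming links. This set contains the vectors that
express $\gamma_i\le c_i$ and $(A\gamma)_j\le c_j$. It may contain others, which
describe conflicting movements or the sharing of time among signal phases. The
\emph{load} of a vector $x$ is
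\[
\norm{x}=\max_J\ \max_{m\in\mathcal M_J}\ \sum_l m_l|x_l| .
\]

Let $W_l(t)$ be the number of cars that leave link $l$ during $[0,t]$. The number
that enter a road or an exit $j$ is $U_j=(AW)_j$, and on exits $W_j=U_j$. At an
entry $e$, the number of cars that have arrived by time $t$ is a given Lipschitz
function $X_e(t)$, with $X_e(0)\ge0$ and $0\le X_e'\le c_e$. Those not yet
admitted form a queue of length $q_e=X_e-W_e$.

We now recall the variational description of \eqref{eq:LWR}. Fix a road, drop its
index, and let $M=\int_0^L\rho_0$. The potential $V$ defined by
$\partial_xV=-\rho$, $\partial_tV=f(\rho)$ and $V(0,0)=0$ has the data
\begin{equation}\label{eq:data}
V(0,x)=-\int_0^x\rho_0,\qquad V(t,0)=U(t),\qquad V(t,L)=W(t)-M .
\end{equation}
The function
\[
K(\tau,\xi)=\max_{0\le\rho\le\rmax}\{\tau f(\rho)-\xi\rho\},\qquad \tau\ge0,\ \xi\in\R,
\]
is convex and positively homogeneous, hence subadditive. Define
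\begin{align}
D(t)&=M+\min\Big\{\min_{0\le x\le L}\big[V(0,x)+K(t,L-x)\big],\
\min_{0\le\tau\le t}\big[U(t-\tau)+K(\tau,L)\big]\Big\},\label{eq:D}\\
S(t)&=\min\Big\{\min_{0\le x\le L}\big[V(0,x)+K(t,-x)\big],\
\min_{0\le\tau\le t}\big[W(t-\tau)-M+K(\tau,-L)\big]\Big\}.\label{eq:S}
\end{align}
We call the terms in the first inner minima \emph{initial terms}. If $U$ and $W$
are nondecreasing, then $D$ and $S$ are nondecreasing and $c$-Lipschitz. Let
$\omega=\min_jL_j/\norm{f_j'}_\infty$. The functions $K(\cdot,\pm L)$ are
constant on $[0,\omega]$, and the terms with $\tau=t$ are initial terms.
Therefore
\begin{equation}\label{eq:delay}
\text{each minimum is attained by an initial term or by some }\tau\in[\omega,t[\,.
\end{equation}

We use the Lax--Hopf formula in the following form, see \cite{Dag05,CB,BN}. Let
$U,W$ be nondecreasing and $c$-Lipschitz, with $U(0)=W(0)=0$. They are the
cumulative boundary fluxes of an entropy solution with datum $\rho_0$ and values
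in $[0,\rmax]$ if and only if $W\le D$ and $U\le S$. In that case
\begin{equation}\label{eq:LH}
V(t,x)=\min\big\{V(t',x')+K(t-t',x-x')\big\},
\end{equation}
where the minimum is over the points $(t',x')$ appearing in \eqref{eq:data} with
$t'\le t$.

For an entry we put $D_e=X_e$, and for an exit $S_j=+\infty$.

\begin{definition}
An \emph{admissible flow} is a Lipschitz function $W$ with $W(0)=0$, $W'\ge0$ and
$\norm{W'}\le1$, such that $W_i\le D_i$ on entries and roads and $U_j\le S_j$ on
roads. An entry or road $i$ is \emph{queued} at time $t$ if $W_i(t)<D_i(t)$. The
\emph{demands} and \emph{supplies} are
\begin{equation}\label{eq:ds}
d_i=\begin{cases}c_i&\text{if }W_i<D_i,\\ D_i'&\text{if }W_i=D_i,\end{cases}
\qquad\qquad
s_j=\begin{cases}c_j&\text{if }U_j<S_j,\\ S_j'&\text{if }U_j=S_j.\end{cases}
\end{equation}
\end{definition}

Any way of operating the junctions produces an admissible flow. The next
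statement, which belongs to the link-based form of the model (compare
\cite{HPS}), identifies \eqref{eq:ds} with the usual demand and supply. Strong
boundary traces exist by \cite{Pan}, because $f$ is constant on no interval.

\begin{prop}
On each road, for a.e.\ $t$,
\[
d(t)=f\big(\min\{\rho(t,L-),\rcr\}\big),\qquad
s(t)=f\big(\max\{\rho(t,0+),\rcr\}\big).
\]
\end{prop}

\begin{proof}
The map $\xi\mapsto K(\tau,\xi)+\rcr\xi$ is nonincreasing for $\xi\le0$ and
nondecreasing for $\xi\ge0$. If $W(t)<D(t)$, then near $(t,L)$ the minimum in
\eqref{eq:LH} is attained with $x'=L$. So $\rho\ge\rcr$ there, and both sides of
the first identity equal $c$.

Let $W(t)=D(t)$. We may assume $W'(t)=D'(t)=f(\rho(t,L-))$. If the minimum in
\eqref{eq:D} comes from a point with $x'<L$, then \eqref{eq:LH} gives
$V(t,x)-V(t,L)\le\rcr(L-x)$ for $x'\le x\le L$. Hence $\rho(t,L-)\le\rcr$, as
required. Otherwise it comes from $(0,L)$, so $W(t)=ct$ and $W'(t)=c$. The proof
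for $s$ is symmetric.
\end{proof}

The mass $M+U-W$ on a road lies in $[0,L\rmax]$. Thus $(I-A)W=X-q+O(1)$, where
$O(1)$ denotes a term bounded uniformly in time, and
\begin{equation}\label{eq:balance}
W=G(X-q)+O(1).
\end{equation}
Since $\norm{W'}\le1$ and $q\ge0$, we obtain the following limit on what any
control can do.

\begin{prop}\label{prop:nec}
There is a constant $C$ such that every admissible flow satisfies
\[
\norm{G(X(t)-X(t'))}\le t-t'+\norm{Gq(t)}+C,\qquad 0\le t'\le t .
\]
In particular, if $X(t)/t\to\lambda$ and $\norm{G\lambda}>1$, the total queue
grows linearly.
\end{prop}

\section{Definition of the counter feedback}\label{sec:def}

Fix a junction $J$, demands $d_i$, supplies $s_j$ and priorities $p_i>0$. The
feasible incoming fluxes form the set
\[
\Omega=\big\{\gamma\ge0:\ \gamma_i\le d_i,\quad (A\gamma)_j\le s_j,\quad
m\cdot\gamma\le1\ \text{ for } m\in\mathcal M_J\big\}.
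\]
We say that link $i$ \emph{occurs} in one of these constraints if its coefficient
there is positive. The solver with soft priorities of \cite{DGP} sets
$\gamma_i=hp_i$ and raises $h$ from zero. Whenever a constraint becomes
saturated, the links that occur in it are frozen and the others go on. We call
the result $Q(d,s,p)$. It is the weighted max-min fair point of $\Omega$
\cite{BG}, and by construction it has the bottleneck property:
\begin{itemize}
\item[\textbf{(B)}] $\gamma\in\Omega$, and each incoming link $i$ occurs in a
saturated constraint in which $\gamma_i/p_i$ is maximal among the links that
occur.
\end{itemize}

\begin{definition}
A \emph{solution} with priorities $p(t)$ is an admissible flow on $[0,+\infty[$
such that, at every junction and for a.e.\ $t$, the incoming fluxes $W_i'(t)$ are
given by $Q(d(t),s(t),p(t))$.
\end{definition}

Following \cite{DGP}, let $\bar h(t)$ be the largest $h$ for which $hp(t)$ is
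feasible. We omit the demand constraints and impose the others at all junctions
at once. Thus
\begin{equation}\label{eq:y}
y(t):=\frac1{\bar h(t)}=\max\Big\{\norm{p(t)},\
\max_{j\text{ road}}\frac{(Ap(t))_j}{s_j(t)}\Big\}\in\ ]0,+\infty].
\end{equation}
For every solution,
\begin{equation}\label{eq:guar}
W_i'(t)\ge \frac{p_i(t)}{y(t)}\qquad\text{for a.e.\ $t$ at which $i$ is queued.}
\end{equation}
Indeed, let $n\cdot\gamma\le\beta$ be the constraint given by (B). Since
$d_i=c_i$, it is one of those in \eqref{eq:y}, so $\beta\ge\bar h\,n\cdot p$.
On the other hand $\beta=n\cdot\gamma\le(\gamma_i/p_i)\,n\cdot p$. Our stability
proofs use nothing about the solver except \eqref{eq:guar}.

Fix a positive vector $b$ with $b_j>(Ab)_j$ on every road. One choice is
$b=G\mathbf1$, which can be computed once by the local iteration
$b\leftarrow\mathbf 1+Ab$. If the network has no circuit, $b$ can be chosen from
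the graph alone.

\begin{definition}
The \emph{counter feedback} assigns to each link the priority
\begin{equation}\label{eq:counter}
p_i(t)=W_i(t)+b_i\sqrt{1+t}.
\end{equation}
\end{definition}

More generally, a \emph{continuous feedback} assigns to every nondecreasing
Lipschitz $W$ with $W(0)=0$ a continuous positive function $p$, in such a way
that $p|_{[0,T]}$ depends only on $W|_{[0,T]}$, continuously in the uniform norm.

\begin{prop}\label{prop:exist}
Every continuous feedback admits a solution.
\end{prop}

The proof is independent of what follows and is given in
Section~\ref{sec:app}.

\section{Stability result for the counter feedback}\label{sec:stab}

\begin{theorem}\label{th:counter}
Assume that $X(t)/t\to\lambda$, with $\lambda_e>0$ at every entry, and that
$\nu=G\lambda$ satisfies $\norm\nu<1$. Let $1<\theta<1/\norm\nu$. For every
solution with the counter feedback there is a time $t_*$ such that the following
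holds.
\begin{enumerate}
\item For a.e.\ $t\ge t_*$, every queued link $i$ satisfies
$W_i'(t)\ge\theta\nu_i$. Moreover $W(t)/t\to\nu$.
\item For every entry $e$ and every $t\ge t_*$,
\[
q_e(t)\le\max_{0\le t'\le t}\big\{X_e(t)-X_e(t')-\theta\lambda_e(t-t')\big\}.
\]
\item If $X'\equiv\lambda$, then $q(t)=0$ for $t\ge t_*$. On each road,
$\rho_j(t,\cdot)$ converges weakly-$*$ as $t\to+\infty$ to the constant
$\rho_j^*<\rcr_j$ with $f_j(\rho_j^*)=\nu_j$.
\end{enumerate}
\end{theorem}

The bound in part 2 is the length of an isolated queue served at the constant
rate $\theta\lambda_e$. It is $o(t)$, and it is bounded if $X(t)-\lambda t$ is
bounded. The theorem holds path by path, so it also applies to random arrivals
that obey a strong law of large numbers. By Proposition~\ref{prop:nec}, the
threshold $\norm\nu=1$ is sharp.

The proof rests on two propositions. The first traces a reduced supply back along
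the wave that carries it.

\begin{prop}\label{prop:wave}
Consider an admissible flow on a road, and let
$\bar\rho=\max\{\rcr,\esssup\rho_0\}$. For a.e.\ $t$ with $s(t)<c$ there is
$\tau\in\ ]0,t]$ such that
\begin{equation}\label{eq:slow}
s(t)\ge c-\frac{L\rmax}{\tau}
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $\tau=t$ and $s(t)\ge f(\bar\rho)>0$;
\item[(b)] $\omega\le\tau<t$, the road is queued at time $t'=t-\tau$, and
\[
s(t)\ge\limsup_{\eta\downarrow0}\frac{W(t')-W(t'-\eta)}{\eta}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $t>0$, $U(t)=S(t)$ and $U'(t)=S'(t)=s(t)$.

Suppose first that $S(t)=V(0,x)+K(t,-x)$ for some $x$, and put $\tau=t$. Use the
point $(1-\eta/t)x$ in the formula for $S(t-\eta)$. Since $K$ is homogeneous and
$K(t,-x)\ge tf(\bar\rho)+x\bar\rho$,
\[
S(t)-S(t-\eta)\ge\frac\eta t\big(K(t,-x)-x\bar\rho\big)\ge\eta f(\bar\rho).
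\]
This is (a).

Suppose now that no initial term attains the minimum. By \eqref{eq:delay},
$S(t)=W(t')-M+K(\tau,-L)$ with $\omega\le\tau<t$ and $t'=t-\tau$. Using the same
$\tau$ at time $t-\eta$ gives $S(t)-S(t-\eta)\ge W(t')-W(t'-\eta)$. It remains to
show that $W(t')<D(t')$. If not, \eqref{eq:D} gives
\[
W(t')-M=V(t'',x)+K(t'-t'',L-x),\qquad\text{with } t''=0 \text{ or } x=0 .
\]
By subadditivity, $S(t)\ge V(t'',x)+K(t-t'',-x)$. If $t''=0$, an initial term
attains the minimum, which we excluded. If $x=0$, then
$U(t)\ge U(t'')+c(t-t'')$, so $U'(t)=c$, which we also excluded. This proves (b).

In both cases the minimizing term has the form $\text{const}+\kappa(\tau)$, where
$\kappa=K(\cdot,-x)$ for some $x\in[0,L]$. Keeping its base point fixed gives
$S(t)-S(t-\eta)\ge\kappa(\tau)-\kappa(\tau-\eta)$. Since $\kappa$ is convex,
$\kappa(\tau)\ge c\tau$ and $\kappa(0)=x\rmax$, we get
$s(t)\ge(\kappa(\tau)-\kappa(0))/\tau\ge c-L\rmax/\tau$.
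\end{proof}

The second proposition is the main estimate. It says that, with suitable
priorities, spillback eventually costs an arbitrarily small fraction of the
guaranteed service. It makes no assumption on the size of the demand.

\begin{prop}\label{prop:level}
Consider a solution whose priorities are positive, Lipschitz on $[0,+\infty[$,
and such that
\begin{equation}\label{eq:margin}
p_j(t)-(Ap(t))_j\longrightarrow+\infty\quad\text{as }t\to+\infty,
\qquad\text{for every road }j .
\end{equation}
Then for every $\eps\in\ ]0,1[$ there is $t_\eps$ such that, for a.e.\
$t\ge t_\eps$, every queued link satisfies
\begin{equation}\label{eq:service}
W_i'(t)\ge(1-\eps)\frac{p_i(t)}{\norm{p(t)}} .
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be a continuous function with $y\le Y$ a.e.\ on $[0,t-\omega]$. In case
(b) of Proposition~\ref{prop:wave}, road $j$ is queued on a neighborhood of
$t'\le t-\omega$. So \eqref{eq:guar} gives
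\begin{equation}\label{eq:return}
s_j(t)\ge\frac{p_j(t')}{Y(t')} .
\end{equation}

\emph{Step 1: $y$ is essentially bounded on bounded intervals.} On $[0,\omega]$
only case (a) can occur, so the supplies are bounded away from zero and $y$ is
bounded. If $y$ is bounded on $[0,k\omega]$, then (a) and \eqref{eq:return} with
a constant $Y$ bound the supplies away from zero on $[0,(k+1)\omega]$. The claim
follows by induction.

\emph{Step 2: a barrier for $y$.} Set
\[
N(t)=\frac{\norm{p(t)}}{1-\eps},\qquad
\tau_\eps=\max_j\frac{L_j\rmax_j}{\eps c_j},
\]
and let $\Lambda\ge1$ be a Lipschitz constant for $N$ and for all the $p_j$. By
\eqref{eq:margin} there is $t_1\ge\tau_\eps$ such that, on every road,
\begin{equation}\label{eq:bigmargin}
p_j(t)-(Ap(t))_j\ge(1+c_j)\Lambda\tau_\eps\qquad\text{for }t\ge t_1 .
\end{equation}
Let $Y_1$ be the essential supremum of $y$ on $[0,t_1]$, which is finite by
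Step 1, and define
\[
Y(t)=\max\{N(t),\ Y_1+t_1-t\}.
\]
This function is $\Lambda$-Lipschitz, and $y\le Y$ a.e.\ on $[0,t_1]$.

Assume that $y\le Y$ a.e.\ on $[0,t_1+k\omega]$, and take
$t\in[t_1,t_1+(k+1)\omega]$ outside a null set. Since $\norm{p(t)}\le Y(t)$, we
only have to bound $(Ap(t))_j/s_j(t)$ for each road $j$. If
$s_j(t)\ge(1-\eps)c_j$, this ratio is at most $N(t)$. Otherwise \eqref{eq:slow}
gives $\tau<\tau_\eps\le t$, so case (b) holds. By \eqref{eq:bigmargin} and
\eqref{eq:return},
\[
(Ap(t))_j\le p_j(t')+\Lambda\tau-(1+c_j)\Lambda\tau_\eps
\le s_j(t)Y(t')-c_j\Lambda\tau_\eps .
\]
Since $0<s_j(t)\le c_j$, it follows that
\[
\frac{(Ap(t))_j}{s_j(t)}\le Y(t')-\Lambda\tau_\eps\le Y(t).
\]
By induction, $y\le Y$ a.e.\ on $[0,+\infty[$. For $t\ge t_\eps:=t_1+Y_1$ we have
$Y=N$, and \eqref{eq:guar} gives \eqref{eq:service}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
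The priorities \eqref{eq:counter} are positive and Lipschitz. On a road,
$W_j-(AW)_j=W_j-U_j\ge-L_j\rmax_j$, so
\[
p_j-(Ap)_j\ge(b-Ab)_j\sqrt{1+t}-L_j\rmax_j .
\]
Thus \eqref{eq:margin} holds. By \eqref{eq:balance} and $q\ge0$ we have
$\norm{p(t)}\le\norm\nu t+o(t)$. Choose $\theta'$ with
$\theta<\theta'<1/\norm\nu$. Proposition~\ref{prop:level} shows that, for a.e.\
large $t$,
\begin{equation}\label{eq:urn}
W_i'(t)\ge\theta'\,\frac{p_i(t)}t\qquad\text{if $i$ is queued.}
\end{equation}

\emph{Part 1.} Fix an entry $e$ and $\eta\in\ ]0,\lambda_e[$, and let
$u(t)=p_e(t)/t>0$. If $t$ is large and $u(t)<\lambda_e-\eta$, then
$W_e(t)\le p_e(t)<X_e(t)$, so $e$ is queued. At a.e.\ such time,
$p_e'\ge W_e'$ and \eqref{eq:urn} give
\[
(\log u)'\ge\frac{\theta'-1}t .
\]
The right side is positive and not integrable at infinity. Hence $u$ reaches
$\lambda_e-\eta$ and never falls below it again. Since $W_e\le X_e$ and
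$p_e=W_e+o(t)$, we conclude that $W_e(t)/t\to\lambda_e$. By \eqref{eq:balance},
both $W(t)/t$ and $p(t)/t$ tend to $\nu$. All components of $\nu$ are positive,
so part 1 follows from \eqref{eq:urn}.

\emph{Part 2.} Since $W_e(t)/t\to\lambda_e<\theta\lambda_e$, part 1 shows that
$q_e$ vanishes at arbitrarily large times. Enlarge $t_*$ so that each queue has
vanished at some time before $t_*$ and after part 1 has begun to apply. For
$t\ge t_*$, let $t'\le t$ be the last time at which $q_e=0$. Then
$W_e(t)-W_e(t')\ge\theta\lambda_e(t-t')$, which gives the bound.

\emph{Part 3.} By part 2, $q(t)=0$ for $t\ge t_*$. So $z(t)=\nu t-W(t)$ is
eventually constant on the entries, and it is bounded by \eqref{eq:balance}. Let
$z^+$ and $z^-$ be its componentwise upper and lower limits. Fix a road $j$, and
note that $\nu_jt-U_j=(Az)_j$ and $0<\nu_j<c_j$. We drop the index on the data of
this road. With $v=f'(\rho^*+)>0$ we have
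\begin{equation}\label{eq:Kstar}
K(\tau,\xi)\ge\nu_j\tau-\rho^*\xi,\qquad\text{with equality if }\xi=v\tau .
\end{equation}
Taking $\tau=L/v$ in \eqref{eq:D} and using $W_j\le D$, we obtain
\begin{equation}\label{eq:lower}
z_j^-\ge(Az^-)_j+L\rho^*-M .
\end{equation}

Next, let $t$ be a large time at which $W_j(t)=D(t)$. We have
$K(\tau,\xi)\ge c\tau-L\rcr$ for $\xi\le L$, while $W_j$ and $U_j$ equal
$\nu_jt+O(1)$ with $\nu_j<c$. So the minimum in \eqref{eq:D} is attained by a
non-initial term, with $\tau$ bounded independently of $t$. By \eqref{eq:Kstar},
\[
z_j(t)\le(Az)_j(t-\tau)+L\rho^*-M .
\]
At the other large times the road is queued, and $z_j'\le-(\theta-1)\nu_j$. Since
$z_j$ is bounded, times of the first kind are unbounded, and $z_j$ decreases
between them. Hence
\begin{equation}\label{eq:upper}
z_j^+\le(Az^+)_j+L\rho^*-M .
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, the vector $\zeta=z^+-z^-$ satisfies
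$0\le\zeta\le A\zeta$ on roads. The same holds on entries, where $\zeta=0$, and
on exits, where $z=Az$. So $\zeta\le A^k\zeta\to0$. Thus $z$ converges, and
$z_j-(Az)_j\to L\rho^*-M$.

By \eqref{eq:data}, the function $\tilde V=V-\nu_jt+\rho^*x$ therefore has the
same limit at $x=0$ and at $x=L$. By \eqref{eq:LH}, subadditivity and
\eqref{eq:Kstar}, it is nonincreasing along every line of speed $v$. Hence
$\tilde V(t,\cdot)$ converges uniformly to a constant. This means that
$\int_0^x\rho(t,\xi)\,d\xi\to\rho^*x$ uniformly in $x$, and the proof is complete.
\end{proof}

\section{Feedback with relayed priorities}\label{sec:relay}

The counter feedback learns an average demand. If the demand keeps changing, the
priorities should instead follow the current queues at the entries. Roads with
finite storage cannot display the size of those queues, so we pass it on by
messages.

Call two links neighbors if they meet at a junction. Let $n_{le}$ be the
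resulting graph distance from link $l$ to entry $e$, and let $\Delta\ge0$ be the
delay of one message. Put $q(t)=q(0)$ for $t<0$, and let
$\bar q_e(t)=\max_{t'\le t}q_e(t')$.

\begin{definition}
The \emph{relay feedback} is given by
\begin{align}
g_l(t)&=\max_e\sqrt{1+\bar q_e(t-n_{le}\Delta)},\nonumber\\
p_l(t)&=q_l(t)+g_l(t)+\sum_ia_{li}\,p_i(t-\Delta),\label{eq:relay}
\end{align}
where $p$ is constant for $t\le0$ and $q_l=0$ unless $l$ is an entry.
\end{definition}

Each link obtains $g_l$ by taking the maximum of its own value and the values
received from its neighbors. It obtains $p_l$ from the links immediately
upstream. Equation \eqref{eq:relay} is solved by
\begin{equation}\label{eq:series}
p(t)=\sum_{k\ge0}A^k(q+g)(t-k\Delta).
\end{equation}
Replacing $q$ by its positive part when $W$ is not admissible, we get a continuous
feedback. So solutions exist by Proposition~\ref{prop:exist}.

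\begin{theorem}\label{th:relay}
Assume that, for some $r<1$ and $B\ge0$,
\begin{equation}\label{eq:adv}
\norm{G(X(t)-X(t'))}\le r(t-t')+B\qquad\text{for all }0\le t'\le t .
\end{equation}
Then the queues $q$ are bounded on $[0,+\infty[$ along every solution with the
relay feedback.
\end{theorem}

Condition \eqref{eq:adv} is the load condition of adversarial queueing theory
\cite{Bor}. The demand may move from one entry to another in any way and need not
have an average. By Proposition~\ref{prop:nec}, no control can keep the queues
bounded unless \eqref{eq:adv} holds with $r=1$ and some $B$.

\begin{proof}
Suppose that $q$ is unbounded. Then $\bar g(t)=\max_e\sqrt{1+\bar q_e(t)}$ tends
to $+\infty$. The functions $q$ and $g$ are Lipschitz, $g_l=\bar g+O(1)$, and
$\sum_kkA^k$ converges. So \eqref{eq:series} shows that $p$ is Lipschitz and
\begin{equation}\label{eq:papprox}
p(t)=Gq(t)+\bar g(t)\,G\mathbf 1+O(1).
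\end{equation}
On roads this gives $p_j-(Ap)_j=\bar g+O(1)$, so Proposition~\ref{prop:level}
applies. Fix $\eps>0$ with $1-\eps>\max\{r,0\}$. Since $p_e\ge q_e$, every entry,
queued or not, satisfies
\begin{equation}\label{eq:qps}
W_e'(t)\ge(1-\eps)\frac{q_e(t)}{\norm{p(t)}}\qquad\text{for a.e.\ }t\ge t_\eps .
\end{equation}

Let $w(t)=\norm{Gq(t)}$. Then $q_e\le c_ew$, so $w$ is unbounded. Choose a time
$T$ at which $R:=w(T)$ equals $\max_{[0,T]}w$. By \eqref{eq:papprox},
$\norm{p(t)}\le R+C\sqrt{1+R}$ on $[0,T]$, with $C$ independent of $T$. We can
take $R$ so large that
\[
R-B-1>\max_{[0,t_\eps]}w
\qquad\text{and}\qquad
(1-\eps)\,\frac{R-B-1}{R+C\sqrt{1+R}}\ge r .
\]
Let $m$ be a constraint vector with $m\cdot Gq(T)=R$, and put
$\phi(t)=m\cdot Gq(t)\le w(t)$. Let $t'$ be the last time before $T$ at which
$\phi=R-B-1$. Then $t'>t_\eps$, and $\phi\ge R-B-1$ on $[t',T]$. The entries of
$m$ and $G$ are nonnegative, so \eqref{eq:qps} gives
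\[
m\cdot G(X-q)'\ge(1-\eps)\frac{\phi}{\norm p}\ge r\qquad\text{a.e.\ on }[t',T].
\]
Together with \eqref{eq:adv}, this yields
\[
B+1=\phi(T)-\phi(t')\le m\cdot G(X(T)-X(t'))-r(T-t')\le B,
\]
a contradiction.
\end{proof}

\section{An example with constant priorities}\label{sec:ex}

Constant priorities with $p_j>(Ap)_j$ on every road prevent gridlock on any
network. Indeed, $(1+t)p$ defines the same solver and satisfies
\eqref{eq:margin}, so \eqref{eq:service} holds. This extends the rule of
\cite{Dag96} beyond the ring. It does not give throughput optimality, as we now
show. The mechanism is the alternation of starvation and overload known from
queueing networks \cite{KS}.

Take three junctions indexed by $k\in\Z/3\Z$. Entry $k$ and road $k-1$ end at
junction $k$, and exit $k$ and road $k$ start there. Entry $k$ sends $1/4$ of its
cars to exit $k$ and $3/4$ to road $k$. Road $k-1$ sends all of its cars to exit
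$k$. Entries have capacity $2$ and exits have capacity $1$. Roads have length $1$
and flux $f(\rho)=\min\{\rho,4-\rho\}$. There are no further constraints, and all
priorities are equal.

Let $\delta=1/50$, and let cars arrive at each entry at the constant rate
$\lambda=1-\delta$. The load of this demand is $\lambda<1$. Initially all
densities equal $3\lambda/4$, entry $0$ has a queue $4\delta T$ with $T>0$, and
the other entries have none.

\begin{prop}
For every $T>0$, this problem has a solution with
$\limsup_{t\to+\infty}\max_eq_e(t)/t\ge4\delta$.
\end{prop}

\begin{proof}
For integers $k\ge0$ put $t_k=(2^k-1)T+k$ and $I_k=[t_k,t_k+2^kT]$. Reading the
indices of links modulo $3$, let entry $k$ discharge at rate $\lambda+4\delta$ on
$I_k$. Let entry $k+1$ discharge at rate $\lambda-8\delta$ on
$I_k+1=[t_k+1,t_{k+1}]$. At all other times the entries discharge at rate
$\lambda$. The roads stay in free flow and delay their inflow by one unit of
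time.

By induction, entry $k$ has the queue $4\delta2^kT$ at time $t_k$ and empties it
exactly at the end of $I_k$. The flux into exit $k$ on $I_k$, and the flux into
exit $k+1$ on $I_k+1$, are
\[
\tfrac14(\lambda+4\delta)+\tfrac34\lambda=1,\qquad
\tfrac14(\lambda-8\delta)+\tfrac34(\lambda+4\delta)=1 .
\]
At all other times an entry has no queue, and the flux into its exit is at most
$\lambda$. So every road and every empty entry meets its demand. A queued entry
occurs in a saturated exit constraint, and its flux is the larger one there,
because $\lambda-8\delta>\frac34(\lambda+4\delta)$. Thus (B) holds, and by
Lemma~\ref{lem:Q} below this is a solution. Finally,
$4\delta2^kT/t_k\to4\delta$.
\end{proof}

An arbitrarily small initial queue therefore grows without bound. With the
counter feedback, all queues in this example vanish in finite time, by
Theorem~\ref{th:counter}.

\section{Appendix: Proof of Proposition \ref{prop:exist}}\label{sec:app}

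At a given junction, write the constraints defining $\Omega$ as
$n_\alpha\cdot\gamma\le\beta_\alpha$. The demands and supplies enter only through
$\beta$.

\begin{lemma}\label{lem:Q}
Let $\gamma$ satisfy \textup{(B)} for the bounds $\beta$. Let
$\gamma^1,\dots,\gamma^N$ satisfy \textup{(B)} for bounds $\beta^k\ge\beta$ and
the same priorities. If a convex combination of the $\gamma^k$ with positive
weights is feasible for $\beta$, then $\gamma^k=\gamma$ for all $k$. In
particular, \textup{(B)} characterizes $Q$, and $Q$ is continuous in $(d,s,p)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of links $i$ with $\gamma_i^k\ne\gamma_i$ for some $k$.
Suppose that $E\neq\emptyset$, and let $h=\min_{i\in E}\gamma_i/p_i$.

We claim that $\gamma_i^k\ge hp_i$ for all $i\in E$ and all $k$. Suppose that this
fails for some $i$ and $k$, and let $\alpha$ be the constraint that (B) gives for
$i$ and $\gamma^k$. Every $l\in E$ that occurs in it has
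$\gamma^k_l<hp_l\le\gamma_l$. Hence
$n_\alpha\cdot\gamma^k<n_\alpha\cdot\gamma\le\beta^k_\alpha$, although this
constraint is saturated by $\gamma^k$. This proves the claim.

Now take $i\in E$ with $\gamma_i=hp_i$, and let $\alpha$ be the constraint that
(B) gives for $i$ and $\gamma$. Every $l\in E$ that occurs in it has
$\gamma_l=hp_l\le\gamma_l^k$. Hence $n_\alpha\cdot\gamma^k\ge\beta_\alpha$ for all
$k$, with strict inequality for some $k$. So the convex combination is not
feasible, a contradiction.

The case $N=1$, $\beta^1=\beta$ shows that only one point satisfies (B). Since
(B) is preserved under limits of $(\gamma,\beta,p)$ with $p>0$, continuity
follows.
\end{proof}

Assume that a solution is known on $[0,t_0]$, where $t_0\ge0$. We extend it to
$I=[t_0,t_0+\omega]$, which suffices. By \eqref{eq:delay}, all the functions
$D_i$ and $S_j$ are already determined on $I$. We use a Filippov regularization
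of \eqref{eq:ds}.

Let $\mathcal Z$ be the set of Lipschitz extensions $W$ to $I$ with
$0\le W_i'\le c_i$ on entries and roads. It is convex and compact in the uniform
norm. Call a demand $d_i$ \emph{compatible} with $W\in\mathcal Z$ at time $t$ if
\[
d_i=c_i\ \text{ when }W_i<D_i,\qquad
d_i=D_i'\ \text{ when }W_i>D_i,\qquad
d_i\in\{D_i',c_i\}\ \text{ when }W_i=D_i .
\]
Define compatible supplies in the same way from $U_j$ and $S_j$. Let $F_J(t,W)$
be the convex hull of the finitely many points $Q(d,s,p(t))$, where $(d,s)$ is
compatible and $p$ is the priority that the feedback assigns to $W$. Let
$\Phi(W)$ be the set of $\hat W\in\mathcal Z$ whose derivatives on the incoming
links of each junction $J$ belong to $F_J(t,W)$ for a.e.\ $t\in I$.

The set $\Phi(W)$ is convex. It is nonempty, because the smallest compatible data
are measurable in $t$. To see that $\Phi$ has closed graph, let $W^n\to W$ and
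$\hat W^n\to\hat W$, with $\hat W^n\in\Phi(W^n)$. For a.e.\ $t$, data compatible
with $W^n$ are compatible with $W$ once $n$ is large, and the priorities
converge. By Lemma~\ref{lem:Q}, the distance from $(\hat W^n)'(t)$ to $F_J(t,W)$
tends to zero. The derivatives converge weakly in $L^2(I)$, so Mazur's lemma and
the convexity of $F_J$ give $\hat W\in\Phi(W)$. By the
Kakutani--Fan--Glicksberg theorem \cite{Gli}, there is $W\in\Phi(W)$.

On the open set where $W_i>D_i$ we have $W_i'\le D_i'$ a.e. Since
$W_i(t_0)\le D_i(t_0)$, this set is empty. In the same way $U_j\le S_j$. Also
$\norm{W'}\le1$ by convexity, so $W$ is admissible.

Finally, $W_i'=D_i'$ a.e.\ where $W_i=D_i$, and $U_j'=S_j'$ a.e.\ where
$U_j=S_j$. So, for a.e.\ $t$, the incoming fluxes are feasible for the data
\eqref{eq:ds}, which are the smallest compatible ones. They are also a convex
combination of values of $Q$ for compatible data. By Lemma~\ref{lem:Q}, they equal
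$Q(d(t),s(t),p(t))$. Thus $W$ is a solution on $[0,t_0+\omega]$. \qed

\begin{thebibliography}{99}\small

\bibitem{BG} D.~Bertsekas and R.~Gallager. \emph{Data Networks}. Second edition,
Prentice Hall, 1992.

\bibitem{Bor} A.~Borodin, J.~Kleinberg, P.~Raghavan, M.~Sudan and D.~P.
Williamson. Adversarial queuing theory. \emph{J. ACM} 48, 2001.

\bibitem{BN} A.~Bressan and K.~T. Nguyen. Conservation law models for traffic flow
on a network of roads. \emph{Netw. Heterog. Media} 10, 2015.

\bibitem{CB} C.~G. Claudel and A.~M. Bayen. Lax--Hopf based incorporation of
internal boundary conditions into Hamilton--Jacobi equation. Part I: Theory.
\emph{IEEE Trans. Automat. Control} 55, 2010.

\bibitem{CGP} G.~M. Coclite, M.~Garavello and B.~Piccoli. Traffic flow on a road
network. \emph{SIAM J. Math. Anal.} 36, 2005.

\bibitem{CLS} G.~Como, E.~Lovisari and K.~Savla. Throughput optimality and
overload behavior of dynamical flow networks under monotone distributed routing.
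\emph{IEEE Trans. Control Netw. Syst.} 2, 2015.

\bibitem{CA} S.~Coogan and M.~Arcak. Stability of traffic flow networks with a
polytree topology. \emph{Automatica} 66, 2016.

\bibitem{Dag96} C.~F. Daganzo. The nature of freeway gridlock and how to prevent
it. In \emph{Proc. 13th Int. Symp. on Transportation and Traffic Theory}, 1996.

\bibitem{Dag05} C.~F. Daganzo. A variational formulation of kinematic waves: basic
theory and complex boundary conditions. \emph{Transp. Res. B} 39, 2005.

\bibitem{DGP} M.~L. Delle Monache, P.~Goatin and B.~Piccoli. Priority-based
Riemann solver for traffic flow on networks. arXiv:1606.07418, 2016.

\bibitem{GP09} M.~Garavello and B.~Piccoli. Conservation laws on complex networks.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26, 2009.

\bibitem{Gli} I.~L. Glicksberg. A further generalization of the Kakutani fixed
point theorem, with application to Nash equilibrium points. \emph{Proc. Amer.
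Math. Soc.} 3, 1952.

\bibitem{Gre} J.~Gregoire, X.~Qian, E.~Frazzoli, A.~de La Fortelle and
T.~Wongpiromsarn. Capacity-aware backpressure traffic signal control.
\emph{IEEE Trans. Control Netw. Syst.} 2, 2015.

\bibitem{HPF} K.~Han, B.~Piccoli and T.~L. Friesz. Continuity of the path delay
operator for dynamic network loading with spillback. \emph{Transp. Res. B} 92,
2016. arXiv:1501.04241.

\bibitem{HPS} K.~Han, B.~Piccoli and W.~Y. Szeto. Continuous-time link-based
kinematic wave model: formulation, solution existence, and well-posedness.
\emph{Transportmetrica B} 4, 2016. arXiv:1208.5141.

\bibitem{KKP} M.~Kontorinaki, I.~Karafyllis and M.~Papageorgiou. Global
exponential stabilisation of acyclic traffic networks. \emph{Internat. J.
Control} 92, 2019.

\bibitem{KS} P.~R. Kumar and T.~I. Seidman. Dynamic instabilities and
stabilization methods in distributed real-time scheduling of manufacturing
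systems. \emph{IEEE Trans. Automat. Control} 35, 1990.

\bibitem{LMS} L.~B. Le, E.~Modiano and N.~B. Shroff. Optimal control of wireless
networks with finite buffers. \emph{IEEE/ACM Trans. Netw.} 20, 2012.

\bibitem{Lev} M.~W. Levin. Max-pressure traffic signal timing: a summary of
methodological and experimental results. \emph{J. Transp. Eng. Part A} 149, 2023.

\bibitem{LJ} L.~Li and S.~E. Jabari. Position weighted backpressure intersection
control for urban networks. \emph{Transp. Res. B} 128, 2019.

\bibitem{LW} M.~J. Lighthill and G.~B. Whitham. On kinematic waves. II. A theory
of traffic flow on long crowded roads. \emph{Proc. Roy. Soc. London A} 229, 1955.

\bibitem{LCS} E.~Lovisari, G.~Como and K.~Savla. Stability of monotone dynamical
flow networks. In \emph{Proc. 53rd IEEE Conf. on Decision and Control}, 2014.

\bibitem{NC} G.~Nilsson and G.~Como. Generalized proportional allocation policies
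for robust control of dynamical flow networks. \emph{IEEE Trans. Automat.
Control} 67, 2022.

\bibitem{Pan} E.~Yu. Panov. Existence of strong traces for quasi-solutions of
multidimensional conservation laws. \emph{J. Hyperbolic Differ. Equ.} 4, 2007.

\bibitem{Ri} P.~I. Richards. Shock waves on the highway. \emph{Oper. Res.} 4,
1956.

\bibitem{SNC} K.~Seong, R.~Narasimhan and J.~M. Cioffi. Queue proportional
scheduling via geometric programming in fading broadcast channels. \emph{IEEE J.
Sel. Areas Commun.} 24, 2006.

\bibitem{TE} L.~Tassiulas and A.~Ephremides. Stability properties of constrained
queueing systems and scheduling policies for maximum throughput in multihop radio
networks. \emph{IEEE Trans. Automat. Control} 37, 1992.

\bibitem{Var} P.~Varaiya. Max pressure control of a network of signalized
intersections. \emph{Transp. Res. C} 36, 2013.

\bibitem{Web} F.~V. Webster. \emph{Traffic Signal Settings}. Road Research
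Technical Paper 39, HMSO, 1958.

\end{thebibliography}

\end{document}
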